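\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Do-Karev conjecture]{Topological recursion for monotone orbifold Hurwitz numbers: a short proof by summation over the sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kramer, Popolitov, and Shadrin, conjectured by Do and Karev, that topological recursion computes the monotone orbifold Hurwitz numbers. Summing the correlators over the sheets of the spectral curve produces a first order cut-and-join system, and this system determines the Hurwitz numbers.
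\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Monotone orbifold Hurwitz numbers}
Let $q\geq 1$ be a fixed integer. Transpositions $\tau_1,\dots,\tau_m\in S_d$ form a \emph{monotone} sequence if their larger entries weakly increase. Given $g\geq 0$ and positive integers $\mu=(\mu_1,\dots,\mu_n)$, put $d=\sum_i\mu_i$ and $m=2g-2+n+d/q$. The connected monotone $q$-orbifold Hurwitz number is
\begin{equation}
h_{g,\mu}\coloneqq\frac{|\mathrm{Aut}(\mu)|}{d!}\,
\#\left\{(\tau_0,\dots,\tau_m)\in S_d^{m+1}\ \middle|\
\begin{array}{l}
\tau_0\text{ has cycle type }(q,\dots,q),\\
\tau_1,\dots,\tau_m\text{ is a monotone sequence of transpositions},\\
\tau_0\tau_1\cdots\tau_m\text{ has cycle type }\mu,\\
\tau_0,\dots,\tau_m\text{ generate a transitive group}
\end{array}\right\},
\end{equation}
where $\mathrm{Aut}(\mu)\subset S_n$ is the stabilizer of $\mu$. It is zero unless $q$ divides $d$. Monotone factorizations entered Hurwitz theory through the work of Goulden, Guay-Paquet, and Novak on the HCIZ integral~\cite{GGN14}, and the orbifold numbers are due to Do and Karev~\cite{DK}. We collect them in the series
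\[
H_{g,n}(x_1,\dots,x_n)\coloneqq\sum_{\mu_1,\dots,\mu_n\geq 1}h_{g,\mu}\,x_1^{\mu_1}\cdots x_n^{\mu_n}.
\]

\subsection{Topological recursion}
We need the recursion of Chekhov, Eynard, and Orantin~\cite{CEO,EO} only for the rational curve
\begin{equation}\label{eq:curve}
x(z)=z-z^{q+1},\qquad y(z)=\frac{z^{q-1}}{1-z^q}=\frac1{x(z)}-\frac1z,\qquad B(z_1,z_2)=\frac{dz_1\,dz_2}{(z_1-z_2)^2}.
\end{equation}
The critical points of $x$ are the solutions of $a^q=1/(q+1)$. They are simple, and the critical values $x(a)=qa/(q+1)$ are non-zero and pairwise distinct. Near a critical point, $z\mapsto\bar z$ is the non-trivial local involution with $x(\bar z)=x(z)$. We write $\set n=\{1,\dots,n\}$, $z_I=(z_i)_{i\in I}$, and $x_i=x(z_i)$.

Starting from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$, one defines, for $2g-1+n>0$,
\begin{multline}\label{eq:TR}
\omega_{g,n+1}(z_0,z_{\set n})\coloneqq\sum_a\Res_{z=a}\frac{\int_{\bar z}^zB(\cdot,z_0)}{2\,(y(z)-y(\bar z))\,dx(z)}
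\bigg[\omega_{g-1,n+2}(z,\bar z,z_{\set n})\\
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=\set n}}\omega_{g_1,1+|I_1|}(z,z_{I_1})\,\omega_{g_2,1+|I_2|}(\bar z,z_{I_2})\bigg].
\end{multline}
Here $a$ runs over the critical points, the prime excludes the terms containing $\omega_{0,1}$, and $\omega_{-1,n}=0$. Each $\omega_{g,n}$ is symmetric in its $n$ arguments~\cite[theorem 4.6]{EO}. The sign conventions are those of~\cite{KPS}.

\subsection{The Do-Karev conjecture}
The following statement was conjectured in~\cite{DK} and first proved by Kramer, Popolitov, and Shadrin~\cite{KPS}.

\begin{theorem}\label{thm:main}
For all $q\geq1$, $g\geq 0$, and $n\geq 1$, the expansion at $z_1=\dots=z_n=0$ in the local coordinates $x_1,\dots,x_n$ satisfies
\begin{equation}\label{eq:main}
\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dx_1\,dx_2}{(x_1-x_2)^2}=d_1\cdots d_nH_{g,n}(x_1,\dots,x_n).
\end{equation}
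\end{theorem}

The case $q=1$ goes back to~\cite{DDM}, and the unstable cases to~\cite{DK,KLS}. The proof in~\cite{KPS} combines the quasi-polynomiality theorem of~\cite{KLS} with a cut-and-join operator of infinite order and with the loop equations for completed cycles from~\cite{DKPS}. The theorem has since become a special case of results on weighted double Hurwitz numbers. In~\cite{BDKS} these are obtained from closed formulas for the $n$-point functions and an analysis of their poles, see also~\cite{BCCG}. In~\cite{ABDKS24} they are obtained from symplectic duality, which rests on the $x-y$ swap theorem~\cite{ABDKS22}. These works prove much more than theorem~\ref{thm:main}.

Our aim is a direct argument that needs none of this theory. We quote only two results: the symmetry of $\omega_{g,n}$, and Jucys' theorem that symmetric polynomials in the Jucys-Murphy elements are central. Since we start from the $\omega_{g,n}$, which are rational by construction, we never have to continue $H_{g,n}$ analytically or to locate its poles. The unstable cases are proved along with the others.

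\subsection{Proof}
Let $\tilde W_{g,n}\,dx_1\cdots dx_n$ be the left hand side of~\eqref{eq:main}. The function $\tilde W_{g,n}$ is holomorphic at the origin. For $2g-2+n>0$ this is part of lemma~\ref{lem:loop}, while $\tilde W_{0,1}=y$ and $\tilde W_{0,2}=\partial_{x_1}\partial_{x_2}\log\frac{z_1-z_2}{x_1-x_2}$. Introduce variables $p_1,p_2,\dots$, and let $\pi$ be the linear map that acts on Taylor series termwise by
\[
\pi\colon\ x_1^{m_1-1}\cdots x_n^{m_n-1}\longmapsto\frac{p_{m_1}}{m_1}\cdots\frac{p_{m_n}}{m_n}.
\]
Define two elements of $\C(\!(\hbar)\!)[[p_1,p_2,\dots]]$ by
\begin{equation}\label{eq:Z}
\log Z\coloneqq\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\,\pi\big(\partial_{x_1}\cdots\partial_{x_n}H_{g,n}\big),\qquad
\log\tilde Z\coloneqq\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\,\pi\,\tilde W_{g,n}.
\end{equation}
As $\pi$ is injective on symmetric series in $n$ variables, the theorem is equivalent to $Z=\tilde Z$. We show the following about the cut-and-join system~\eqref{eq:CJ} below.
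\begin{enumerate}
\item It has at most one solution (lemma~\ref{lem:unique}).
\item $Z$ is a solution (proposition~\ref{prop:Z}).
\item $\tilde Z$ is a solution (proposition~\ref{prop:Ztilde}).
\end{enumerate}
Hence $Z=\tilde Z$.\hfill$\Box$

\begin{remark}
The ingredients have a history. For $q=1$ the system~\eqref{eq:CJ} is the cut-and-join equation of~\cite{GGN13}. For general $q$ it is a relative of the recursion of~\cite{DK}, which also uses $q$ auxiliary counts. Its operator $\Lambda$ is the Lax operator of Nazarov and Sklyanin~\cite{NS} in the Schur case, and operators of this kind are used in Hurwitz theory in~\cite{CD,CDO}. The sums over the sheets in section~\ref{sec:sheets} come from the solution of the two-matrix model in~\cite{CEO}. Bouchard and Eynard~\cite{BE13,BE17} studied their poles, and separated one sheet from the others in order to derive quantum curves. The closest work in spirit is that of Chidambaram, Do\l\k{e}ga, and Osuga~\cite{CDO}, who combine cut-and-join constraints with $\mathcal W$-algebra Whittaker vectors and the results of~\cite{BCU} to prove topological recursion for rationally weighted Hurwitz numbers with trivial $\tau_0$. What we add is the observation that, on the curve~\eqref{eq:curve}, separating the sheet through $z=0$ gives exactly the system~\eqref{eq:CJ}, with the auxiliary counts supplied by the other $q$ sheets.
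\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:CJ} contains the combinatorics: we introduce the cut-and-join system and show that it characterizes $Z$. Section~\ref{sec:sheets} shows that certain sums of correlators over a fibre of $x$ are polynomials in $1/x$. Section~\ref{sec:origin} expands these sums at $x=0$ and recovers the system for $\tilde Z$.

\section{The cut-and-join system}\label{sec:CJ}

Let $R\coloneqq\C(\!(\hbar)\!)[[x,p_1,p_2,\dots]]$, with degrees $\deg x=1$ and $\deg p_m=m$. Let $[\,\cdot\,]_+$ discard the negative powers of $x$. Define two operators on $R$ and a sequence of constants by
\begin{equation}
\nabla f\coloneqq\sum_{m\geq1}m\,x^{m-1}\frac{\partial f}{\partial p_m},\qquad
\Lambda f\coloneqq x\nabla f+\sum_{m\geq1}p_m\,[x^{-m}f]_+,\qquad
t_k\coloneqq\frac{\delta_{k,q}}{\hbar}.
\end{equation}
We say that a series $F\in\C(\!(\hbar)\!)[[p_1,p_2,\dots]]$ with constant term $1$ \emph{solves the cut-and-join system} if there are $V_1,\dots,V_{q+1}\in R$ such that
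\begin{equation}\label{eq:CJ}
V_1=\nabla F,\qquad(1-\hbar\Lambda)V_k=t_kF+xV_{k+1}\quad(1\leq k\leq q),\qquad V_{q+1}=0.
\end{equation}

\begin{lemma}\label{lem:unique}
The cut-and-join system has at most one solution.
\end{lemma}

\begin{proof}
The operator $\Lambda$ preserves the degree, and in each degree it is given by a finite integer matrix. So $1-\hbar\Lambda$ is invertible in each degree. Suppose that $F$ is known in degrees $\leq d$ and all $V_k$ are known in degrees $<d$, as is the case for $d=0$. The middle equations then determine all $V_k$ in degree $d$. The first equation gives all partial derivatives of the degree $d+1$ part of $F$, and hence that part itself.
\end{proof}

\begin{proposition}\label{prop:Z}
The series $Z$ solves the cut-and-join system.
\end{proposition}

\begin{proof}
Let $X_j=\sum_{i<j}(i\ j)$ be the Jucys-Murphy elements. The element
\[
M_d\coloneqq(1-\hbar X_1)^{-1}\cdots(1-\hbar X_d)^{-1}\in\C[S_d][[\hbar]]
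\]
is the sum of $\hbar^m\tau_1\cdots\tau_m$ over all monotone sequences. Its coefficients are symmetric polynomials in $X_1,\dots,X_d$, so it is central~\cite{Jucys}. For $\sigma\in S_d$, let $t(\sigma)$ and $p(\sigma)$ be the products of $t_\ell$ and of $p_\ell$, respectively, over the cycles of $\sigma$, where $\ell$ is the length of the cycle. Extend $p$ linearly to the group algebra. Then
\begin{equation}\label{eq:Zcomb}
Z=\sum_{d\geq0}\frac1{d!}\sum_{\sigma\in S_d}t(\sigma)\,p(\sigma M_d).
\end{equation}
This is the exponential formula. Indeed, a tuple $(\sigma,\tau_1,\dots,\tau_m)$ splits into transitive tuples on the orbits of the group that it generates, monotone sequences with disjoint supports have exactly one monotone shuffle, and a transitive tuple carries the factor $\hbar^{m-d/q}=\hbar^{2g-2+n}$.

Now mark a point $i\in\set d$, and let $\ell$ be the length of the cycle of $\sigma$ through $i$. Define $t^{(k)}(\sigma;i)$ like $t(\sigma)$, but give this cycle the weight $t_{\ell+k-1}$. Define $p(\sigma;i)$ like $p(\sigma)$, but give this cycle the weight $x^{\ell-1}$. For $k\geq1$ put
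\begin{equation}\label{eq:V}
\begin{split}
V_k&\coloneqq\sum_{d\geq1}\frac1{d!}\sum_{\sigma\in S_d}\sum_{i=1}^dt^{(k)}(\sigma;i)\,p(\sigma M_d;i)\\
&\phantom{:}=\sum_{d\geq0}\frac1{d!}\sum_{\sigma\in S_{d+1}}t^{(k)}(\sigma;d+1)\,p(\sigma M_{d+1};d+1).
\end{split}
\end{equation}
The two lines agree because, by centrality, all choices of the marked point contribute equally. The first line shows that $V_1=\nabla Z$ and $V_{q+1}=0$.

Let $\rho\in S_{d+1}$, and let $\ell$ be the length of its cycle through $d+1$. Multiply $\rho$ on the right by $(i\ d+1)$. If $i$ lies in another cycle, of length $m$, then that cycle is joined to the marked one, and there are $m$ such choices of $i$ for each such cycle. If $i$ lies in the marked cycle, then a cycle of length $m$ is cut off from it, and each $m=1,\dots,\ell-1$ occurs once. These are the two terms of $\Lambda$, so $p(\rho X_{d+1};d+1)=\Lambda\,p(\rho;d+1)$. Since $M_{d+1}(1-\hbar X_{d+1})=M_d$, the second line of~\eqref{eq:V} gives
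\[
(1-\hbar\Lambda)V_k=\sum_{d\geq0}\frac1{d!}\sum_{\sigma\in S_{d+1}}t^{(k)}(\sigma;d+1)\,p(\sigma M_d;d+1).
\]
The permutations $\sigma$ that fix $d+1$ contribute $t_kZ$, by~\eqref{eq:Zcomb}. Every other $\sigma$ is uniquely of the form $(i\ d+1)\sigma'$ with $i\in\set d$ and $\sigma'\in S_d$. Multiplying an element of $S_d$ on the left by $(i\ d+1)$ inserts $d+1$ into the cycle through $i$. Hence
\[
t^{(k)}(\sigma;d+1)=t^{(k+1)}(\sigma';i),\qquad p(\sigma M_d;d+1)=x\,p(\sigma'M_d;i).
\]
By the first line of~\eqref{eq:V}, these permutations contribute $xV_{k+1}$.
\end{proof}

\section{Sums over the sheets}\label{sec:sheets}

Put
\[
W_{0,1}\coloneqq y-\frac1x=-\frac1z,\qquad W_{g,n}\coloneqq\frac{\omega_{g,n}}{dx_1\cdots dx_n}\quad\text{for }(g,n)\neq(0,1).
\]
The next lemma is standard~\cite{EO,BEO,BS}. We include the proof for completeness.

\begin{lemma}\label{lem:loop}
\textup{(i)} For $2g-2+n>0$, the form $\omega_{g,n}$ is a finite linear combination of products $\prod_idz_i/(z_i-a_i)^{k_i}$, where the $a_i$ are critical points and $k_i\geq2$.

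\textup{(ii)} For all $g,n\geq0$, the functions
\begin{align*}
L_{g,n}&\coloneqq W_{g,n+1}(z,z_{\set n})+W_{g,n+1}(\bar z,z_{\set n}),\\
Q_{g,n}&\coloneqq W_{g-1,n+2}(z,\bar z,z_{\set n})+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=\set n}}W_{g_1,1+|I_1|}(z,z_{I_1})\,W_{g_2,1+|I_2|}(\bar z,z_{I_2})
\end{align*}
are holomorphic in all variables near any point at which $z$ is critical and $z_1,\dots,z_n\in\C$ are not.
\end{lemma}

\begin{proof}
Fix a critical point $a$, and let $2g-1+n>0$. Write the bracket in~\eqref{eq:TR} as $f(z)\,dx(z)^2$, and put
\[
\varphi(z)\coloneqq\frac{f(z)}{y(z)-y(\bar z)}=\frac{f(z)}{W_{0,1}(z)-W_{0,1}(\bar z)}.
\]
By symmetry, $f(\bar z)=f(z)$ and $\varphi(\bar z)=-\varphi(z)$. Therefore $\varphi\,dx$ has no residue at $a$, and the contribution of $a$ to~\eqref{eq:TR} equals $\Res_{z=a}\varphi(z)\,dx(z)\int_a^zB(\cdot,z_0)$. This is the principal part of $\varphi\,dx$ at $a$, evaluated at $z_0$. Statement (i) follows by induction on $2g+n$.

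It also follows that $\varepsilon(z)\coloneqq W_{g,n+1}(z,z_{\set n})-\varphi(z)$ has at most a simple pole at $z=a$. The same is then true of
\[
L_{g,n}=\varepsilon(z)+\varepsilon(\bar z)\qquad\text{and}\qquad Q_{g,n}=W_{0,1}(z)\,\varepsilon(\bar z)+W_{0,1}(\bar z)\,\varepsilon(z).
\]
In the remaining cases $g=0$, $n\leq1$, this bound on the pole is immediate from the definitions. Both functions are invariant under $z\mapsto\bar z$, so they cannot have a simple pole. Thus their only possible polar divisor, $z=a$, is absent.
\end{proof}

Call a finite set of points of $\C$ \emph{regular} if it contains neither $0$ nor a critical point. For a regular set $A$ with $k\geq1$ elements, define
\begin{equation}\label{eq:Phi}
\Phi(A)\coloneqq\sum_{g,n\geq0}\frac{\hbar^{2g+2(k-1)+n}}{n!}\,\pi\,W_{g,k+n}(A,\,\cdot\,),\qquad
\la A\ra\coloneqq\sum_{P}\ \prod_{C\in P}\Phi(C),\qquad\la\emptyset\ra\coloneqq1.
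\end{equation}
Here $\pi$ acts on the Taylor expansion at the origin in the last $n$ arguments, and $P$ runs over the partitions of $A$ into non-empty blocks. These are formal series in $\hbar$ and the $p_m$. Each of their coefficients is a symmetric rational function of the points of $A$, holomorphic as long as these points are distinct and form a regular set. All analytic statements about such series are meant coefficientwise.

If $x\in\C$ is neither zero nor a critical value, the roots $z_0,\dots,z_q$ of $z-z^{q+1}=x$ are distinct and form a regular set. Define
\begin{equation}
E_k(x)\coloneqq\sum_{\substack{A\subset\{z_0,\dots,z_q\}\\|A|=k}}\la A\ra,\qquad1\leq k\leq q+1.
\end{equation}

\begin{proposition}\label{prop:E}
For $0\leq k\leq q$, every coefficient of $E_{k+1}(x)-(\delta_{k,q}-\delta_{k,0})/x$ belongs to $x^{-2}\,\C[x^{-1}]$.
\end{proposition}

\begin{proof}
Being symmetric in the roots, $E_{k+1}$ is rational in $x$. It can have poles only at $0$, at the critical values, and at $\infty$.

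Near a critical value $x(a)$, two roots $z,\bar z$ approach $a$. The other roots are holomorphic in $x$, stay distinct, and form a regular set. Group the subsets of the fibre according to their intersection $A$ with these other roots. Then $E_{k+1}$ is a sum of terms $\la A\ra$, which are holomorphic, and of terms
\begin{align*}
\la z,A\ra+\la\bar z,A\ra&=\sum_{C\subset A}\big(\Phi(z,C)+\Phi(\bar z,C)\big)\la A\setminus C\ra,\\
\la z,\bar z,A\ra&=\sum_{C\subset A}\Big(\Phi(z,\bar z,C)+\sum_{C_1\sqcup C_2=C}\Phi(z,C_1)\,\Phi(\bar z,C_2)\Big)\la A\setminus C\ra.
\end{align*}
By~\eqref{eq:Phi}, the two expressions in parentheses are
\[
\sum_{g,n\geq0}\frac{\hbar^{2g+2|C|+n}}{n!}\,\pi\,L_{g,|C|+n}(z;C,\,\cdot\,)\qquad\text{and}\qquad
\sum_{g,n\geq0}\frac{\hbar^{2g+2|C|+n}}{n!}\,\pi\,Q_{g,|C|+n}(z;C,\,\cdot\,).
\]
They are holomorphic at $z=a$ by lemma~\ref{lem:loop}(ii). So $E_{k+1}$ has no pole at $x(a)$.

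As $x\to\infty$, the roots are asymptotic to the $q+1$ distinct values of $(-x)^{1/(q+1)}$. Hence the $|z_i|$ and the $|z_i-z_j|$, $i\neq j$, are all of order $r\coloneqq|x|^{1/(q+1)}$, and $|x'(z_i)|$ is of order $r^q$. By lemma~\ref{lem:loop}(i) and the formula for $B$, every coefficient of $\Phi(C)$, for $C$ in the fibre, is $O(r^{-q-2})=o(1/x)$. The only exception is the constant term $-1/z_i$ of $\Phi(z_i)$, which is bounded. Therefore
\[
E_{k+1}(x)=e_{k+1}(-1/z_0,\dots,-1/z_q)+o(1/x),
\]
where $e_{k+1}$ is the elementary symmetric polynomial. Finally,
\[
\prod_{i=0}^q\Big(1-\frac u{z_i}\Big)=1-\frac{u-u^{q+1}}{x},
\]
since both sides are polynomials in $u$ with the same roots and the same constant term. Thus $e_{k+1}=(\delta_{k,q}-\delta_{k,0})/x$. A rational function that has no pole in $\C\setminus\{0\}$ and is $o(1/x)$ at infinity lies in $x^{-2}\,\C[x^{-1}]$.
\end{proof}

\section{Expansion at the origin}\label{sec:origin}

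Adding a point close to $z=0$ to a regular set amounts to applying the operator
\begin{equation}
J\coloneqq-\frac1x+\hbar\sum_{m\geq1}p_m\,x^{-m-1}+\hbar\nabla.
\end{equation}
This operator does not differentiate with respect to $x$, and it is related to $\Lambda$ by
\begin{equation}\label{eq:JLambda}
[xJf]_+=-(1-\hbar\Lambda)f,\qquad f\in R.
\end{equation}

\begin{lemma}\label{lem:insert}
For a regular set $A$, the Laurent expansion at $z=0$ in the coordinate $x=x(z)$ satisfies
\[
\tilde Z\,\la z,A\ra=J\big(\tilde Z\,\la A\ra\big).
\]
\end{lemma}

\begin{proof}
Since $\nabla(p_m/m)=x^{m-1}$, the derivation $\nabla$ undoes $\pi$ in one argument: for a symmetric series $f$ in $n$ variables, $\nabla\pi f=n\,\pi f(x,\,\cdot\,)$. Applied to~\eqref{eq:Phi}, this gives
\[
\Phi(z,C)=\hbar\nabla\Phi(C)\qquad\text{for }\emptyset\neq C\subset A.
\]
Applied to~\eqref{eq:Z}, it shows that $\hbar\nabla\log\tilde Z$ is the series $\Phi(z)$ with every $W_{g,n}$ replaced by $\tilde W_{g,n}$. These functions differ only in two cases: $W_{0,1}-\tilde W_{0,1}=-1/x$, and, for $|x_1|<|x|$,
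\[
(W_{0,2}-\tilde W_{0,2})(z,z_1)=\frac1{(x-x_1)^2}=\sum_{m\geq1}m\,x_1^{m-1}x^{-m-1}.
\]
Hence
\[
\Phi(z)=-\frac1x+\hbar\sum_{m\geq1}p_m\,x^{-m-1}+\hbar\nabla\log\tilde Z.
\]
In a partition of $\{z\}\cup A$, the point $z$ either forms its own block or is added to a block of a partition of $A$. By the Leibniz rule, $\la z,A\ra=\Phi(z)\la A\ra+\hbar\nabla\la A\ra$. Multiplying by $\tilde Z$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:Ztilde}
The series $\tilde Z$ solves the cut-and-join system.
\end{proposition}

\begin{proof}
Near $x=0$ the roots of $z-z^{q+1}=x$ are holomorphic in $x$. One of them, $z_0$, vanishes at $x=0$. The others, $z_1,\dots,z_q$, tend to the $q$-th roots of unity, which form a regular set. Therefore the Taylor expansions at $x=0$ of
\begin{equation}\label{eq:U}
U_k\coloneqq\tilde Z\sum_{\substack{A\subset\{z_1,\dots,z_q\}\\|A|=k}}\la A\ra,\qquad0\leq k\leq q+1,
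\end{equation}
belong to $R$. Note that $U_0=\tilde Z$ and $U_{q+1}=0$.

Split the sum defining $E_{k+1}$ according to whether the subset contains $z_0$. The identity of lemma~\ref{lem:insert} is holomorphic in the points of $A$, and $J$ commutes with substituting functions of $x$ for these points. So we obtain
\[
\tilde Z\,E_{k+1}=U_{k+1}+JU_k,\qquad0\leq k\leq q.
\]
Multiply by $x$ and discard the negative powers of $x$. By proposition~\ref{prop:E} and equation~\eqref{eq:JLambda},
\begin{equation}\label{eq:final}
(\delta_{k,q}-\delta_{k,0})\,\tilde Z=xU_{k+1}-(1-\hbar\Lambda)U_k.
\end{equation}
Put $V_k\coloneqq-U_k/\hbar$ for $1\leq k\leq q+1$, so that $V_{q+1}=0$. As $\tilde Z$ does not depend on $x$, we have $\Lambda\tilde Z=x\nabla\tilde Z$, and the case $k=0$ of~\eqref{eq:final} reads $V_1=\nabla\tilde Z$. The cases $1\leq k\leq q$ read $(1-\hbar\Lambda)V_k=t_k\tilde Z+xV_{k+1}$. This is the system~\eqref{eq:CJ}.
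\end{proof}

\begin{remark}
Let $x(z)=z-\sum_{k=1}^qs_kz^{k+1}$, with $s_q\neq0$, have simple critical points with distinct non-zero critical values, and let $y=1/x-1/z$. The proof goes through with $s_k$ in place of $\delta_{k,q}$, where $s_k=0$ for $k\notin\set q$. It gives topological recursion for the double monotone Hurwitz numbers in which each $k$-cycle of $\tau_0$ has weight $s_k$, a case also covered by~\cite{BDKS}.
\end{remark}

\end{document}
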